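\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\Tev}{\mathsf{Tev}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Gbar}{\overline G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
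\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\JK}{JK}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator*{\Res}{Res}

\title{Geometric Tevelev Degrees of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For coprime $r$ and $N$, we count the maps from a general $n$-pointed curve of genus $g$ to $\Gr(r,N)$ that send the marks to general points. We define \emph{stable Tevelev degrees} as intersection numbers on a quotient of the Quot scheme, and evaluate them by an explicit residue formula. We prove that they equal the actual number of maps when $g+n$ is large and $n/g$ stays away from finitely many positive slopes. This includes the lowest degrees, where the Vafa--Intriligator intersection has excess. We also extend Castelnuovo's count of linear series to higher rank in large genus.
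\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
This paper has two goals. One is to construct intersection numbers that count maps of low degree from a general curve to a Grassmannian. The other is to compute them.

We work over $\C$. Fix \emph{coprime} integers $0<r<N$, and set
\[
V=\C^N,\qquad X=\Gr(r,V),\qquad G=PGL(V),\qquad s=N-r,\qquad m=rs=\dim X.
\]
Let $(C,p_1,\dots,p_n)$ be a general pointed curve of genus $g$, and let $x_1,\dots,x_n\in X$ be general. Assume
\begin{equation}\label{eq:dim}
Nd=m(g+n-1),\qquad mn\ge N^2-1.
\end{equation}
The equality says that finitely many maps $f:C\to X$ of degree $d$ are expected to satisfy $f(p_i)=x_i$ for all $i$. If the inequality fails, the points $x_i$ have an infinite common stabilizer in $G$. When the solutions form a finite reduced scheme, their number is the \emph{geometric Tevelev degree} $\Tev_{g,n,d}$.

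In Definition \ref{def:st} we introduce an intersection number $\Tev^\st_{g,n,d}$, the \emph{stable Tevelev degree}. The \emph{critical slopes} are the finitely many positive numbers
\begin{equation}\label{eq:crit}
\tau=\frac{kr-aN}{bN-kr},\qquad a,b,k\in\mathbb Z,\quad 0<k<N,\quad 0\le a<\frac{kr}N<b\le\min(k,r).
\end{equation}
For $\Gr(2,5)$ they are $\frac14,\frac23,\frac32,4$. We first show that stable Tevelev degrees are enumerative.

\begin{theorem}\label{thm:corr}
Fix $\varepsilon>0$. The following holds for all but finitely many $(g,n,d)$ satisfying \eqref{eq:dim}. The degree $\Tev_{g,n,d}$ is defined, and if
\begin{equation}\label{eq:away}
|n-\tau g|\ge\varepsilon g\quad\text{for every critical slope }\tau,
\end{equation}
then $\Tev_{g,n,d}=\Tev^\st_{g,n,d}$.
\end{theorem}

The formula uses variables $z_1,\dots,z_r$, $t_1,\dots,t_N$ and $u_1,\dots,u_N$. Put $R(z)=\prod_k(z-t_k)$. For a polynomial $P(z,t)$ and a subset $I=\{i_1,\dots,i_r\}\subset\{1,\dots,N\}$, let
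\[
Z_I(P)=(-1)^{(r-1)d}\sum_{d_1+\dots+d_r=d}\ \Res_{z_1=t_{i_1}}\cdots\Res_{z_r=t_{i_r}}
\frac{P(z,t)}{\prod_{a\ne b}(z_a-z_b)^{g-1}}\prod_{a=1}^r\frac{R'(z_a)^g\,dz_a}{R(z_a)^{d_a+1}},
\]
and
\begin{equation}\label{eq:bracket}
\langle P\rangle_{g,d}=\frac1{N!}\sum_{|I|=r}\JK_{\mu_I}\Big(Z_I(P)\prod_{i\ne j}(t_i-t_j)\Big),
\qquad \mu_I=\sum_{i\in I}t_i-\frac rN\sum_{i=1}^Nt_i.
\end{equation}
Here $\JK$ is the Jeffrey--Kirwan residue, which is computed by partial fractions (Section \ref{sec:jk}). The marked points enter through
\[
\Phi=\frac{1}{\prod_{a<b}(z_a-z_b)}\det\Big[\sum_{k=1}^N e_{k-b}(u_1,\dots,u_{k-1})\prod_{l>k}(z_a-t_l)\Big]_{a,b=1}^r,
\]
where $e_j$ is the $j$-th elementary symmetric polynomial, and through the polynomial
\begin{equation}\label{eq:Pn}
P_n(z,t)=\sum_{w\in S_N}w\left(\frac1{\prod_{i<j}(t_i-t_j)}\int_{\Fl}\frac{\Phi^n}{\prod_{k<N}(t_k-t_{k+1}+u_k-u_{k+1})}\right).
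\end{equation}
In \eqref{eq:Pn}, $w$ permutes the $t_i$. The symbol $\int_{\Fl}$ sends a power series in $u$ to the coefficient of $u_1^{N-1}u_2^{N-2}\cdots u_{N-1}$ in its alternating sum over $S_N$.

\begin{theorem}\label{thm:formula}
For all $(g,n,d)$ satisfying \eqref{eq:dim}, we have $\Tev^\st_{g,n,d}=\langle P_n\rangle_{g,d}$.
\end{theorem}

Since $\varepsilon$ is arbitrary and the critical slopes are positive, the two theorems combine as follows.

\begin{corollary}
The formula
\[
\Tev_{g,n,d}=\langle P_n\rangle_{g,d}
\]
holds for a set of density one among the pairs $(g,n)$ allowed by \eqref{eq:dim}. For each fixed $n\ge(N^2-1)/m$, it holds for all large $g$ with $N\mid g+n-1$.
\end{corollary}

The method also works without marks. Call $f:C\to X$ \emph{$G$-stable} if, for every subspace $0\ne U\ne V$, we have $\dim(f(c)\cap U)<\frac rN\dim U$ at a general point $c\in C$. For $r=1$ this means that $f$ is nondegenerate, and the next statement is Castelnuovo's count.

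\begin{theorem}\label{thm:cast}
Let $g$ be large and $Nd-m(g-1)=N^2-1$. Up to the action of $G$, a general curve of genus $g$ has exactly $\langle 1\rangle_{g,d}$ maps of degree $d$ to $X$ that are $G$-stable.
\end{theorem}

We prove no enumerative formula when $\gcd(r,N)>1$ or near the critical slopes, and we give no explicit bound on the exceptions.

\subsection{Context and connections}
Tevelev \cite{Te} found the count $2^g$ for $X=\bP^1$ and $d=g+1$. Cela, Pandharipande and Schmitt \cite{CPS}, and Farkas and Lian \cite{FL}, treated $\bP^1$ in all degrees. Cavalieri and Dawson \cite{CD} recovered $2^g$ tropically, and Dawson \cite{Da} extended their computation. In \cite{CD} the aim is to remove excess intersection rather than correct for it, in the hope of reaching curve counts where the excess is large. The present paper takes up that aim, with methods that are not tropical.

For Grassmannians the virtual count is given by the Vafa--Intriligator formula \cite{BDW,MO}; see \cite{BP} for other targets. It is enumerative when $d$ is large compared with $g$ \cite{Be,LP}. But as soon as $r(n-1)\le sg$, subsheaves of $x_1\otimes\cO(-p_2-\dots-p_n)$ give spurious solutions in the Quot scheme. The closest earlier result in this range is Lian's determination of all geometric Tevelev degrees of projective spaces \cite{Li}. That is the case $r=1$, where his theorem has no exceptions. We know of no earlier formula in this range for $2\le r\le N-2$. For quadrics, including $\Gr(2,4)$, there is a recent existence theorem in low degree \cite{Li2}.

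Lian's proof rests on the Brill--Noether--Petri theorem for linear series. Its direct analogue in higher rank is false, and most of our work goes into a substitute.

\subsection{Philosophy and strategy of the approach}
All maps through the $x_i$ are $G$-stable. We therefore discard the unstable part of the Quot scheme and divide by $G$; by coprimality, the quotient is compact. The points $x_i$ now move with $G$, so we compactify $G$ by complete collineations. This use of complete collineations is due to Lian \cite{Li}. The resulting integral has a genus part, which comes from the localization of Marian and Oprea \cite{MO}, and a marked part, which comes from Brion's degeneration of the diagonal \cite{Br}. For $r=1$ the marked part is a class studied by Berget and Fink \cite{BF}.

The difficulty is to show that the new boundary contains no solutions. Where \cite{CD} chooses a maximally degenerate curve, we choose one of large systole. On such a curve a semistable bundle of bounded rank and slope at most $g-1$ has only $o(g)$ sections. Since the curve also varies in almost all directions of moduli, differentiation along it must raise slopes by about $g$. This has two consequences.
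\begin{enumerate}
\item The tautological bundles behave like a variation of Hodge structure with equality in the Arakelov inequality, as in \cite{VZ}. A lemma of Serre \cite{Se}, applied as in Ribet's work on Hodge groups \cite{Ri}, then shows that the restricted tangent bundle is stable by a wide margin.
\item An obstruction defines a foliation on a large family of curves, and its leaves produce a subbundle that violates this stability.
\end{enumerate}
Constraining obstructions by varying the curve is an idea of Arbarello and Cornalba \cite{AC}. The systole estimate follows DeGeorge and Wallach \cite{DW}.

\section{Background}

\subsection{Quot schemes and stability}\label{sec:quot}
Let $\Quot$ parametrize subsheaves $S\subset V\otimes\cO_C$ of rank $r$ and degree $-d$. It has a $G$-equivariant virtual class of dimension $Nd-m(g-1)$ \cite{MO}. The saturation of $S$ defines a map $C\to X$. Let $\Quot^\st$ be the locus where this map is $G$-stable.

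An endomorphism $\phi$ of $V$ preserving $S\in\Quot^\st$ is a scalar. Otherwise we subtract an eigenvalue, and then
\[
r=\rk(S\cap\ker\phi)+\rk\phi(S)<\tfrac rN(\dim\ker\phi+\dim\phi(V))=r.
\]
In particular $G$ acts freely on $\Quot^\st$.

Choose a line bundle $L$ of large degree $l$ such that $\nu=r(l+1-g)-d$ is prime to $N$. Then $S\mapsto H^0(S\otimes L)$ embeds $\Quot$ in $A=\Gr(\nu,V\otimes H^0(L))$. By the Hilbert--Mumford criterion, $W\in A$ is stable exactly when $\dim W\cap(U\otimes H^0(L))<\frac\nu N\dim U$ for all $0\ne U\ne V$. For the diagonal torus $T\subset G$ one tests coordinate subspaces only. Equality never occurs, so both groups act freely on their semistable loci. By boundedness,
\[
h^0((S\cap U)\otimes L)=l\rk(S\cap U)+O(1)
\]
uniformly in $S$ and $U$. As $\frac rN\dim U$ is not an integer, $\Quot^\st=\Quot\cap A^\st$ for large $l$.

Thus $\Quot^\st/G$ is projective. An equivariant cycle class $\xi$ of dimension $\dim G$ on $\Quot$ induces a zero-cycle class on this quotient. We write $\deg_G\xi$ for its degree.

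\begin{lemma}\label{lem:honest}
If $mn\ge N^2-1$, every map whose image contains $n$ general points of $X$ is $G$-stable.
\end{lemma}
\begin{proof}
Otherwise there is a subspace $U$ of dimension $0<k<N$ with $\dim(x_i\cap U)\ge a$ for all $i$, where $aN\ge kr+1$. Each of these conditions has codimension $c=a(s-k+a)$, so $nc\le k(N-k)$. On the other hand,
\[
N^2c\ge(kr+1)(s(N-k)+1)>mk(N-k)+kr.
\]
Since $mn\ge N^2-1$ and hence $nr>N$, this gives $nc>k(N-k)$.
\end{proof}

\subsection{Complete collineations}\label{sec:coll}
Let $\Gbar$ be the wonderful compactification of $G$. It is smooth, and its closed $G\times G$-orbit is the variety $\Fl\times\Fl$ of pairs of complete flags: an image flag $V_\bullet$ and a kernel flag $V'_\bullet$. Put
\[
t_k=-c_1(V_k/V_{k-1}),\qquad u_k=c_1(V'_{N+1-k}/V'_{N-k}).
\]
The normal bundle of the closed orbit is a sum of line bundles with classes $t_k-t_{k+1}+u_k-u_{k+1}$. Integration over the second factor is the operation $\int_{\Fl}$ in \eqref{eq:Pn}.

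Let $\Gamma\subset\Gbar\times X\times X$ be the closure of $\{(h,hx,x)\}$. By \cite[Section 2]{Br}, $\Gamma$ is flat over $\Gbar$ with reduced fibers. Its fiber over $(V_\bullet,V'_\bullet)$ is the union over $\mathbf k=\{k_1<\dots<k_r\}$ of the products $X_{\mathbf k}\times X^{\mathbf k}$, where
\[
X_{\mathbf k}=\{y:\dim y\cap V_{k_j}\ge j\ \ \forall j\},\qquad
X^{\mathbf k}=\{x:\dim x\cap V'_{N+1-k_j}\ge r+1-j\ \ \forall j\}.
\]

For general $x_1,\dots,x_n$, let $\Sigma\subset\Gbar\times X^n$ be the closure of $\{(h,hx_1,\dots,hx_n)\}$. The group $G$ acts on $\Sigma$ from the left, with open orbit $G$.

\begin{lemma}\label{lem:bdry}
Let $(h,y_1,\dots,y_n)\in\Sigma$. For each subspace $U$, the number $\dim(U\cap y_i)$ takes a single value $b(U)$ for all but at most $\binom N2$ indices $i$. If $h\in G$, we may take $b(U)=\max(0,\dim U-s)$. If $h\notin G$, we may take $b(U)=\min(r,\dim U)$ for some $0\ne U\ne V$.
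\end{lemma}
\begin{proof}
By a dimension count, every flag is transverse to all but at most $\dim\Fl=\binom N2$ of the $x_i$. This settles the case $h\in G$.

Otherwise write the point as the limit of an arc in $G$, and put the arc in Smith normal form $h_1\operatorname{diag}(\epsilon^{a_1},\dots,\epsilon^{a_N})h_2$ with $a_1\le\dots\le a_N$. After constant changes of basis in source and target, $h_1\equiv h_2\equiv1\pmod\epsilon$. Split $V=V_-\oplus V_0\oplus V_+$ according to the sign of $a_k-a_r$. If $x_i$ is transverse to $V_+$ and to $V_0\oplus V_+$, then $y_i$ is the sum of $V_-$ and the projection of $x_i\cap(V_0\oplus V_+)$ to $V_0$. Let $U_0$ be the projection of $U\cap(V_-\oplus V_0)$ to $V_0$. Then
\[
\dim(U\cap y_i)=\dim(U\cap V_-)+\dim\big((U_0\oplus V_+)\cap x_i\big).
\]
This is the same for all $x_i$ transverse to the flag $V_+\subset U_0\oplus V_+\subset V_0\oplus V_+$. Since $V_0\ne V$, one of $V_-$ and $V_-\oplus V_0$ is a proper nonzero subspace, and it gives the last assertion.
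\end{proof}

\subsection{Integration on quotients}\label{sec:jk}
Regard $t_1,\dots,t_N$ as the equivariant Chern roots of $V^*$. The positive roots are $t_i-t_j$ for $i<j$. Let $\mu=\sum\mu_it_i$, where $\sum\mu_i=0$ and no nonempty proper subsum vanishes. Consider the translation invariant rational functions of $t$, homogeneous of degree $1-N$, whose denominators are products of roots. There is a unique linear functional $\JK_\mu$ on this space with the following properties \cite{BV}.
\begin{itemize}
\item It kills a fraction if the roots in its denominator span a space of dimension less than $N-1$.
\item For independent positive roots $\beta_1,\dots,\beta_{N-1}$, it sends $1/(\beta_1\cdots\beta_{N-1})$ to $1$ if $\mu$ lies in their cone, and to $0$ otherwise.
\end{itemize}

We combine Martin's reduction from $G$ to $T$ \cite[Theorem B]{Ma} with the Jeffrey--Kirwan formula for $T$ \cite{JK}. For an equivariant class $\xi$ on $A$ of dimension $\dim G$, they give
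\begin{equation}\label{eq:JK}
\int_{A^\st/G}\xi=\frac1{N!}\sum_Y\JK_{\mu_Y}\Big(\prod_{i\ne j}(t_i-t_j)\int_Y\frac{\xi}{e(N_{Y/A})}\Big).
\end{equation}
Here $Y$ runs over the components of $A^T$, and $\mu_Y$ is the traceless part of the weight of the Pl\"ucker line bundle on $Y$.

\section{Stable Tevelev degrees and correspondence}

Let $\cQ_i$ be the pullback to $\Sigma$ of the universal quotient bundle on the $i$-th copy of $X$. On $\Quot\times\Sigma$, the bundle $\mathcal V=\bigoplus_i S_{p_i}^*\boxtimes\cQ_i$ has rank $mn$. It has a canonical section, which vanishes where each $S_{p_i}$ maps into $y_i$.

\begin{definition}\label{def:st}
Assume \eqref{eq:dim}. The \emph{stable Tevelev degree} is
\[
\Tev^\st_{g,n,d}=\deg_G\ \mathrm{pr}_{1*}\big(e(\mathcal V)\cap([\Quot]^\vir\times[\Sigma])\big).
\]
\end{definition}

Consider a map $f:C\to X$ and points $y_i\in X$, and write $j_i=r-\dim(f(p_i)\cap y_i)$. The locus $\{x:\dim(x\cap y_i)=r-j_i\}$ is smooth. Its normal space $\cN_i$ at $f(p_i)$ has dimension
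\[
(r-j_i)(s-j_i)=m-Nj_i+j_i^2.
\]
With $D=\sum p_i$, define $F$ by
\begin{equation}\label{eq:F}
0\to F\to f^*T_X\to\bigoplus_i\cN_i\to0.
\end{equation}
The differential of $f$ sends $T_C(-D)$ into $F$.

We will argue by contradiction with sequences of examples, whose index is always suppressed.

\begin{definition}\label{def:test}
A \emph{test sequence} is a sequence of smooth families $\cC\to B$ of $n$-pointed genus $g$ curves over complex manifolds, together with points $y_1,\dots,y_n\in X$ and holomorphic maps $f:\cC\to X$. We require:
\begin{itemize}
\item $\gamma:=g+n\to\infty$, and $g/\gamma$ has a limit $\delta$;
\item the corank $\kappa(B)$ of the Kodaira--Spencer map $T_bB\to H^1(T_C(-D))$ is $o(\gamma)$;
\item if $\delta>0$, the systoles of the fibers, as closed hyperbolic surfaces, tend uniformly to infinity;
\item on every fiber $f$ is $G$-stable of degree $d'$, the $j_i$ are constant on $B$, and
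\begin{equation}\label{eq:low}
N\Big(d'+\sum j_i\Big)\le m\gamma+o(\gamma).
\end{equation}
\end{itemize}
For a subspace $U$ of dimension $k$, put $w(U)=\sum_i\big(\dim(U\cap y_i)-kr/N\big)$.
\end{definition}

The following substitute for Petri's theorem is proved in Section \ref{sec:exclude}.

\begin{proposition}\label{prop:petri}
Consider a test sequence, and let $K$ be the relative canonical bundle.
\begin{enumerate}
\item[(a)] If $\delta=0$, then $w(U)\le o(\gamma)$ for every sequence of subspaces $U$.
\item[(b)] Suppose that $\delta>0$ and that
\begin{itemize}
\item[$(\star)$] on no subsequence are there subspaces $U$ of dimension $0<k<N$ and an integer $0\le a<kr/N$ with $w(U)=(kr/N-a)g+o(\gamma)$.
\end{itemize}
Then there is no sequence of nonzero maps $\alpha:F\to K$ on $\cC$ that kill $df(T_C(-D))$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
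Fix general $x_i$. Stratify $\Sigma$ into smooth $G$-invariant pieces $Z$, one of which is $G$. Choose $Z$ and integers $d',j_i\ge0$ with $d'+\sum j_i\le d$. Let $\cH$ be the scheme over $\cM_{g,n}$ that parametrizes points $(h,y)\in Z$ together with $G$-stable maps $f$ of degree $d'$ satisfying $\dim(f(p_i)\cap y_i)=r-j_i$. At a point of $\cH$, put
\[
\Ob=\operatorname{coker}\Big(T_{(h,y)}Z\to\bigoplus\cN_i\to H^1(F)\Big).
\]
A first order deformation of the pointed curve lifts to $\cH$ exactly when its image under $df:H^1(T_C(-D))\to\Ob$ is zero. If $\Ob=0$, the fiber of $\cH$ over $\cM_{g,n}$ is smooth at this point, of dimension
\begin{equation}\label{eq:fiberdim}
\chi(F)+\dim Z=\dim Z-N\Big(d-d'-\sum j_i\Big)-\sum j_i^2.
\end{equation}
If $Z=G$, then $\Ob=H^1(F)$, because $G$ also acts on maps.

\begin{claim}\label{cl:ob}
Assume that $Z=G$ or that \eqref{eq:away} holds. Apart from finitely many $(g,n)$, we have $\Ob=0$ on the whole fiber of $\cH$ over a general pointed curve.
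\end{claim}

To prove the claim, take a sequence of counterexamples in which $g/(g+n)$ has a limit $\delta$. Each has a smooth locally closed subvariety of $\cH$, smooth over $\cM_{g,n}$, on which $H^1(F)$ and $\Ob\ne0$ have constant rank and the map to $Z$ has constant rank. A nonzero local section of $\Ob^*$ gives a map $\alpha:F\to K$ by Serre duality. All deformations of the pointed curve lift, so $\alpha\circ df$ vanishes as an element of $H^0(K^2(D))=H^1(T_C(-D))^*$.

For each $\ell$, curves of systole greater than $\ell$ exist in every large genus \cite[Theorem 4.1]{MP}. They form a Euclidean open subset of $\cM_g$. So if $\delta>0$, we can choose points of our subvarieties at which the systole tends to infinity. If $\delta=0$, choose any points. Let $B$ be a small neighborhood of the chosen point in its fiber over $Z$. Then $\kappa(B)\le\dim Z<N^2$, and we have a test sequence. By Lemma \ref{lem:bdry},
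\begin{equation}\label{eq:w}
w(U)=n\big(b(U)-kr/N\big)+O(1).
\end{equation}

\noindent\textsc{Case 1: $\delta>0$.} If $(\star)$ fails, \eqref{eq:w} shows that $b(U)>kr/N$ and that $n/g$ tends to a critical slope. The first is impossible when $Z=G$, and the second is impossible under \eqref{eq:away}. So $(\star)$ holds, and $\alpha$ contradicts Proposition \ref{prop:petri}(b).

\smallskip
\noindent\textsc{Case 2: $\delta=0$, $Z\ne G$.} Lemma \ref{lem:bdry} gives $U$ with $b(U)=\min(r,k)>kr/N$. Then \eqref{eq:w} contradicts Proposition \ref{prop:petri}(a).

\smallskip
\noindent\textsc{Case 3: $\delta=0$, $Z=G$.} We may take $y_i=x_i$. The pointed curve and the $x_i$ are jointly general. Kleiman's theorem, applied to a smooth stratification of the space of maps, shows that $H^0(f^*T_X)\to\bigoplus\cN_i$ is onto. In particular $H^1(F)=H^1(f^*T_X)$. Since $f^*T_X$ is globally generated,
\[
\sum(m-Nj_i+j_i^2)\le h^0(f^*T_X)\le Nd'+m,
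\]
and so $\sum j_i^2\le mg$. Thus $j_i=0$ for at least $n-mg$ indices. A nonzero map $f^*T_X\to K$ is surjective at all but at most $2g$ of the corresponding marks. It would therefore make $H^0(K)$ surject onto a space of dimension $n-(m+2)g>g$. Hence $\Ob=0$, and the claim is proved.

\smallskip
Claim \ref{cl:ob} for $Z=G$, $d'=d$ and $j_i=0$, together with Lemma \ref{lem:honest}, shows that every solution satisfies $H^1(f^*T_X(-D))=0$. So $\Tev_{g,n,d}$ is defined.

Now assume \eqref{eq:away}, and let $(S,h,y)\in\Quot^\st\times\Sigma$ be a zero of the section of $\mathcal V$. Saturating $S$ gives a map $f$. The colength of $S$ in its saturation is at least $j_i$ at $p_i$, so $d'+\sum j_i\le d$ and we obtain a point of some $\cH$. The group $G$ acts freely on the fiber of $\cH$. Hence \eqref{eq:fiberdim} is at least $\dim G$, which forces $Z=G$, $d'=d$ and all $j_i=0$.

The zero scheme in $\Quot^\st\times\Sigma$ therefore consists of one free orbit for each solution. Since $H^1(f^*T_X(-D))=0$, the Quot scheme is unobstructed along these orbits and the section is transverse. Each orbit contributes $1$ to $\Tev^\st_{g,n,d}$.
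\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cast}]
Repeat the argument with $n=0$ and with $\Sigma$ replaced by a point. Now $\delta=1$ and $w(U)=0$, so $(\star)$ holds. For large $g$, all $G$-stable maps of degree $d'\le d$ from a general curve are therefore unobstructed. They move in dimension $Nd'-m(g-1)$, which must be at least $\dim G$, so $d'=d$. Thus $\Quot^\st$ is a finite union of unobstructed orbits of maps, and their number is $\deg_G[\Quot]^\vir$. Proposition \ref{prop:genus} below evaluates this degree.
\end{proof}

\section{Computation of stable Tevelev degrees: proof of Theorem \ref{thm:formula}}

We begin by unwinding the formula in rank one. Section \ref{sec:genus} then computes the integrals on $\Quot^\st/G$, and Section \ref{sec:marked} computes the class imposed by the marks.

\subsection{Examples in rank one}
Let $r=1$. Then $Z_{\{i\}}(P)$ is a Laurent polynomial in the differences $t_i-t_k$, and only $i=1$ contributes to \eqref{eq:bracket}. In the variables $a_k=z-t_k$, the formula extracts a coefficient:
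\[
\langle P\rangle_{g,d}=\frac1{N!}\,[a_1^d\cdots a_N^d]\ \ P\cdot e_{N-1}(a)^g\prod_{i\ne j}(a_i-a_j).
\]
For $P=1$ this is Castelnuovo's number $\int_{\Gr(N,d+1)}\sigma_{1^{N-1}}^g$.

If moreover $N=2$, then $\Phi=a_2+u_1$, and \eqref{eq:Pn} gives
\[
(a_1-a_2)^2P_n=n(a_1^{n-1}+a_2^{n-1})-2\sum_{i=0}^{n-1}a_1^ia_2^{n-1-i}.
\]
Therefore
\[
\langle P_n\rangle_{g,d}=\sum_{i=0}^{n-1}\binom g{d-i}-n\binom gd.
\]
These are the numbers of \cite{CPS}. For $d=g+1$ and $n=g+3$ we get $2^g$.

\subsection{The genus part}\label{sec:genus}
Let $z_1,\dots,z_r$ be the equivariant Chern roots of $S_p^*$. In cohomology they do not depend on $p\in C$.

\begin{proposition}\label{prop:genus}
Let $P(z,t)$ be symmetric in $z$ and in $t$, invariant under simultaneous translation, and homogeneous of degree $Nd-m(g-1)-\dim G$. Then
\[
\deg_G(P\cap[\Quot]^\vir)=\langle P\rangle_{g,d}.
\]
\end{proposition}
\begin{proof}
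Push the class forward to $A$, apply \eqref{eq:JK}, and compute the fixed point terms by virtual localization \cite{GP}. We repeat the calculation of \cite{MO} with general weights.

A $T$-fixed subsheaf is a sum of subsheaves $\cO(-D_a)$ of coordinate lines $i_1,\dots,i_r$. The fixed loci are thus the products $\prod_a\operatorname{Sym}^{d_a}C$, indexed by $I$ and by $d_1+\dots+d_r=d$. On such a locus $\mu_Y=l\mu_I+O(1)$. For large $l$ the subsums of $\mu_Y$ and $\mu_I$ have the same signs, so $\JK_{\mu_Y}=\JK_{\mu_I}$.

Write $S^*=\bigoplus L_a$, and let $\C_k$ be the $k$-th coordinate line. The virtual normal bundle is
\[
\sum_a\sum_{k\ne i_a}R\pi_*(L_a\otimes\C_k)-\sum_{a\ne b}R\pi_*(L_a\otimes L_b^{-1}).
\]
Suppose a line bundle has degree $e$ on $C$ and equivariant class $\zeta$ at $p$, with nonzero weight. By Grothendieck--Riemann--Roch, its direct image has Euler class $\zeta^{e+1-g}\exp(-\vartheta/\zeta)$, where $\vartheta$ is pulled back from the theta class on the Jacobian. The exponentials for $(a,b)$ and $(b,a)$ cancel. The inverse Euler class of the virtual normal bundle is therefore
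\[
(-1)^{(r-1)d}\prod_{a\ne b}(z_a-z_b)^{1-g}\prod_a\prod_{k\ne i_a}(z_a-t_k)^{g-1-d_a}\exp\frac{\vartheta_a}{z_a-t_k}.
\]
On $\operatorname{Sym}^{d_a}C$, the class $\eta=z_a-t_{i_a}$ satisfies $\int\eta^{d_a-j}\vartheta_a^j/j!=\binom gj$ for $0\le j\le d_a$. Hence, for power series $\phi$ and $\psi$,
\[
\int\phi(\eta)e^{\vartheta_a\psi(\eta)}=\Res_{\eta=0}\ \phi(\eta)\big(1+\eta\psi(\eta)\big)^g\frac{d\eta}{\eta^{d_a+1}}.
\]
In our case $1+\eta\psi=\eta R'(z_a)/R(z_a)$. Summing over the $d_a$ gives $Z_I(P)$.
\end{proof}

\subsection{The marked part}\label{sec:marked}
Now let $S$ be an $r$-dimensional vector space, on whose dual a torus acts with weights $z_a$.

\begin{proposition}\label{prop:marked}
The equivariant integral $\int_\Sigma\prod_ie(S^*\otimes\cQ_i)$ equals $P_n(z,t)$.
\end{proposition}
\begin{proof}
Let $\Gamma_x\subset\Gbar\times X$ be the fiber of $\Gamma$ over a point $x$ of the last factor. By flatness, the $n$-th fiber power of $\Gamma$ over $\Gbar\smallsetminus G$ has dimension less than $\dim G+mn$. So for general $x_i$, the intersection of the pullbacks of the $\Gamma_{x_i}$ to $\Gbar\times X^n$ has no component over the boundary. It is transverse over $G$, and hence $[\Sigma]=\prod[\Gamma_{x_i}]$. Our integral is then $\int_{\Gbar}\phi^n$, where
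\[
\phi=\mathrm{pr}_{1*}\big([\Gamma_x]\,e(S^*\otimes\cQ)\big).
\]

We localize for the left action of $T$. Its fixed locus consists of the $N!$ subvarieties $\{V_\bullet\}\times\Fl$ with $V_\bullet$ a coordinate flag. For the standard flag, the normal bundle has Euler class
\[
\prod_{i<j}(t_i-t_j)\prod_{k<N}(t_k-t_{k+1}+u_k-u_{k+1}).
\]
It remains to show that $\phi$ restricts to $\Phi$ there. By Section \ref{sec:coll}, the restriction is
\[
\sum_{\mathbf k}\Big(\int_{X_{\mathbf k}}e(S^*\otimes\cQ)\Big)\cdot[\{V'_\bullet:x\in X^{\mathbf k}\}].
\]
When $S$ is the tautological bundle, $e(S^*\boxtimes\cQ)$ is the class of the diagonal of $X$. So the first factor is the unique symmetric polynomial of degree at most $s$ in each $z_a$ that represents $[X_{\mathbf k}]$. By the Kempf--Laksov formula, the two factors are
\[
\frac{\det\big[\prod_{l>k_j}(z_a-t_l)\big]_{a,j}}{\prod_{a<b}(z_a-z_b)}
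\qquad\text{and}\qquad
\det\big[e_{k_j-b}(u_1,\dots,u_{k_j-1})\big]_{b,j}.
\]
The Cauchy--Binet formula sums their products to $\Phi$.
\end{proof}

By Proposition \ref{prop:marked}, $\Tev^\st_{g,n,d}=\deg_G(P_n\cap[\Quot]^\vir)$. Theorem \ref{thm:formula} now follows from Proposition \ref{prop:genus}.

\section{Excluding further solutions: proof of Proposition \ref{prop:petri}}\label{sec:exclude}

Fix a test sequence. Let $\Theta=T_{\cC}(-\log D)$, and let $\Theta_C=T_C(-D)$ be its vertical part. The quotient $\Theta/\Theta_C$ is the pullback of $TB$, and the connecting map of this extension is the Kodaira--Spencer map.

\begin{convention}
We freely pass to subsequences and shrink $B$ to a nonempty connected open subset. Any given finite list of kernels, images, saturations and Harder--Narasimhan filtrations then commutes with restriction to fibers. Degrees and dimensions of cohomology groups refer to a fiber $C$, and are constant on $B$.

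The \emph{rates} of a sequence of bundles $\cA$ of bounded rank are the limits in $[-\infty,\infty]$ of its Harder--Narasimhan slopes divided by $\gamma$. We write $\cA^{\ge a}$ for the step of the filtration with rates at least $a$. Rates add under tensor products. There is no nonzero map from a bundle with all rates at least $a$ to one with all rates less than $a$.
\end{convention}

\subsection{Differentiation raises slopes}
The lemmas of this subsection do not use the bound on $\kappa(B)$. They therefore apply to submanifolds of $B$ as well.

\begin{lemma}\label{lem:few}
A bundle of bounded rank whose Harder--Narasimhan slopes are at most $g-1$ has $h^0=o(\gamma)$. If the slopes are at least $g-1$, it has $h^1=o(\gamma)$.
\end{lemma}
\begin{proof}
By duality and filtration, it suffices to treat a stable bundle $E$ of slope $\mu\le g-1$. No nonzero section vanishes at $g$ points, so $h^0(E)\le g\rk E$. This is enough if $\delta=0$.

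Otherwise let $\ell$ be the systole of $C$. By Narasimhan--Seshadri \cite{NS}, $E$ has a metric of constant central curvature. Its pullback to the unit disc is the trivial bundle with norm $\|\sigma\|^2=|\sigma|^2(1-|\zeta|^2)^{\mu/(g-1)}$. The disc $|\zeta|<\tanh(\ell/4)$ embeds in $C$. Since $|\sigma|^2$ is subharmonic and $\mu\le g-1$,
\[
\int_C\|\sigma\|^2\ \ge\ |\sigma(0)|^2\int_{|\zeta|<\tanh(\ell/4)}\frac{4\,dx\,dy}{1-|\zeta|^2}
=8\pi\log\cosh(\ell/4)\,\|\sigma(0)\|^2.
\]
This bounds the norm of the evaluation map at every point of $C$. For an orthonormal basis $\sigma_j$ of sections, we get $\sum\|\sigma_j\|^2\le\rk E/(8\pi\log\cosh(\ell/4))$ everywhere. Integrating over $C$, whose area is $4\pi(g-1)$, gives $h^0(E)=o(g)$.
\end{proof}

\begin{lemma}\label{lem:pos}
Let $\beta:\Theta\to\cB$ be a map to a bundle of bounded rank, nonzero on $\Theta_C$. Then $\beta(\Theta_C)$ lies in a subbundle $\cB^+$ with
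\[
h^1(\cB^+)\le\kappa(B)+o(\gamma),\qquad h^0(\cB/\cB^+)=o(\gamma).
\]
If $\kappa(B)=o(\gamma)$, all rates of $\cB^+$ are at least $\delta$.
\end{lemma}
\begin{proof}
Put $\cN=\cB/\beta(\Theta_C)$. Let $\cN^+$ be the preimage of the part of $\cN/\text{torsion}$ with slopes greater than $g-1$, and let $\cB^+$ be its preimage in $\cB$. By Lemma \ref{lem:few}, both $h^1(\cN^+)$ and $h^0(\cN/\cN^+)$ are $o(\gamma)$. The Kodaira--Spencer map factors as
\[
T_bB\to H^0(\cN)\to H^1(\Theta_C).
\]
So $H^0(\cN^+)\to H^1(\Theta_C)$ has corank at most $\kappa(B)+o(\gamma)$, which gives the bound on $h^1(\cB^+)$. The last assertion is Riemann--Roch for the quotients of $\cB^+$.
\end{proof}

We also need a way to cut down $B$. Let $\psi:\cC\to M$ be a map to a manifold of bounded dimension, nonconstant on fibers. Take a general point of the $k$-th fiber power of $\cC$ over $B$. Near this point, the fiber of $\psi^k$ through it maps isomorphically onto a submanifold $B'\subset B$ of codimension at most $k\dim M$. Each curve over $B'$ carries $k$ general points. At each of them, every vector in $TB'$ has a lift killed by $d\psi$. We say that $B'$ is obtained by \emph{pinning $\psi$ at $k$ points}. Note that $\kappa(B')\le\kappa(B)+k\dim M$.

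\begin{lemma}\label{lem:pin}
After passing to a submanifold of codimension $o(\gamma)$, the image $\cF$ of $d\psi:\Theta\to\psi^*T_M$ satisfies $h^1(\cF)\le\kappa(B)+o(\gamma)$.
\end{lemma}
\begin{proof}
We are done if $\cF=\cF^+$. Otherwise pin $\psi$ at $h^0(\cF/\cF^+)$ points. A vector in $TB'$ gives a section of $\cF/\cF^+$ that vanishes at these general points, and is therefore zero. So the new image lies in $\cF^+$ and has smaller rank. This can happen at most $\dim M$ times.
\end{proof}

\subsection{The tautological bundles}
Let $\cE\subset V\otimes\cO_{\cC}$ be the bundle of sections whose value along $p_i$ lies in $y_i$. Since the $y_i$ are constant, $\cE$ is preserved by differentiation along $\Theta$. Every subbundle $\cA\subset\cE$ therefore has a second fundamental form $\Theta\to\Hom(\cA,\cE/\cA)$.

From now on, $S\subset\cE$ denotes the subbundle that agrees with $f$ away from $D$. Put $Q=\cE/S$ and $\cT=\Hom(S,Q)$. Away from $D$ we have $\cT=f^*T_X$, and the second fundamental form $\Theta\to\cT$ is $df$. Since $\deg\cE=-sn$ and $\deg S=-d'-\sum j_i$, inequality \eqref{eq:low} says that
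\begin{equation}\label{eq:gap}
\mu(Q)-\mu(S)\le g+o(\gamma).
\end{equation}
The slopes of $S$ are at most $0$ and those of $Q$ are at least $-n$, so all their rates are finite. A subspace $U$ of dimension $k$ gives a subbundle $\cE_U=\cE\cap(U\otimes\cO)$ with
\begin{equation}\label{eq:EU}
\deg\cE_U=k\mu(\cE)+w(U).
\end{equation}

\begin{lemma}\label{lem:pure}
The bundle $S$ has a single rate $a_0$, and $Q$ has the single rate $a_0+\delta$.
\end{lemma}
\begin{proof}
Let $a$ be a real number with $S^{\ge a}\ne0$. Define $\cU\subset\cE$ by
\[
\cU/S^{\ge a}=(\cE/S^{\ge a})^{\ge a+\delta}.
\]
All rates of $\Hom(\cU,\cE/\cU)$ are less than $\delta$. By Lemma \ref{lem:pos}, the second fundamental form of $\cU$ kills $\Theta_C$. So on each fiber $\cU=\cE_U$ for some $U\ne0$.

The image of $\cU$ in $Q$ lies in $Q^{\ge a+\delta}$ and has rank $\dim U-\rk(S\cap\cE_U)$. Since $f$ is $G$-stable,
\[
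\frac{\rk Q^{\ge a+\delta}}s-\frac{\rk S^{\ge a}}r\ge0,
\]
with strict inequality if $0\ne S^{\ge a}\ne S$. The weak inequality also holds when $S^{\ge a}=0$. The integral of the left side over $a\in\mathbb R$ is the limit of $(\mu(Q)-\mu(S)-g)/\gamma$, which is at most zero by \eqref{eq:gap}. Hence the left side vanishes almost everywhere, and the lemma follows.
\end{proof}

If $\delta=0$, then $\cE$ has a single rate, and \eqref{eq:EU} proves Proposition \ref{prop:petri}(a). For the rest of the section we assume $\delta>0$ and $(\star)$.

\subsection{Stability of the tangent bundle}
Call a sequence of coherent sheaves of bounded rank on $C$ \emph{pure of rate $a$} if its subsheaves satisfy $\deg\le a\gamma\rk+o(\gamma)$, with equality for the whole sheaf. Call it \emph{negligible} if it is torsion of length $o(\gamma)$. A \emph{Hodge bundle} is a bundle with a finite increasing filtration by subbundles $W_a$, indexed by real numbers, such that $\gr_a$ is pure of rate $a$. Duals and tensor products of Hodge bundles are Hodge bundles. By Lemma \ref{lem:pure}, the filtration $S\subset\cE$ makes $\cE$ a Hodge bundle.

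The next lemma imitates Deligne's strictness theorem for mixed Hodge structures.

\begin{lemma}\label{lem:strict}
Let $\phi$ be a filtered map of Hodge bundles. Its kernel, its saturated image and the quotient by that image are Hodge bundles for the induced filtrations. At a general point, $\gr\ker\phi=\ker\gr\phi$.
\end{lemma}
\begin{proof}
The degree of the image of a map of pure sheaves is bounded below by the source and above by the target. Hence a map between pure sheaves of the same rate has kernel, image and cokernel pure of that rate. A map to a pure sheaf of smaller rate has negligible image.

Apply this to the spectral sequence of the filtered two-term complex $\phi$. The first differential is $\gr\phi$. All later ones lower the rate, so they have negligible image. Thus $\gr\ker\phi$ and $\gr\operatorname{coker}\phi$ differ from $\ker\gr\phi$ and $\operatorname{coker}\gr\phi$ by negligible sheaves, and their pieces are pure of the correct rates. The same follows for the image. Torsion in pure sheaves is negligible, so saturating preserves these properties.
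\end{proof}

\begin{lemma}[Serre \cite{Se}]\label{lem:serre}
Let $\fh\subset\mathfrak{gl}(V)$ be a Lie algebra that acts irreducibly and contains the identity and an idempotent $e$ of rank $r$. Then $\fh=\mathfrak{gl}(V)$.
\end{lemma}
\begin{proof}
The traceless part of $\fh$ is semisimple, and $V$ is a tensor product of representations of its simple factors. The element $e-r/N$ has only two eigenvalues, so it lies in one factor. The corresponding group contains $\exp(2\pi i(e-r/N))$, which is a scalar of order $N$. By the classification, the only almost simple group with a central element of order $N$ and a nontrivial representation of dimension at most $N$ is $SL_N$.
\end{proof}

\begin{proposition}\label{prop:stable}
After shrinking $B$, no sequence of fibers carries nonzero subsheaves of $\cT$ of rank less than $m$ with all rates at least $\delta$.
\end{proposition}
\begin{proof}
After shrinking, the largest degree of a subbundle of given rank is constant on $B$. By properness of relative Quot schemes, we may assume that it is attained by a subbundle defined on $\cC$. Since $\cT$ is pure of rate $\delta$, it suffices to exclude a proper nonzero subbundle of $\cT$ on $\cC$ that is pure of rate $\delta$.

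Suppose there is one. Write the filtration of $\End\cE$ as $W_{-1}\subset W_0\subset W_1=W_2$, with indices in units of $\delta$. Then $W_{-1}=\cT^*$, and $\Theta$ differentiates $W_j$ into $W_{j+1}$. Let $\cA_{-1}\subset W_{-1}$ be the annihilator of our subbundle. It is proper, nonzero and pure of rate $-\delta$. Define
\[
\cA_0/\cA_{-1}=(W_0/\cA_{-1})^{\ge0},\qquad \cA_1/\cA_0=(W_1/\cA_0)^{\ge\delta}.
\]
For $j=0,1$, the bundle $\cA_j/\cA_{j-1}$ is pure of rate $j\delta$. The kernel of its map to $W_j/W_{j-1}$ is also pure of that rate. This kernel lies in $W_{j-1}/\cA_{j-1}$, whose rates are smaller, so it is zero. Hence $\cA_j=\cA_1\cap W_j$, and $\cA_1$ is a Hodge subbundle.

\smallskip
\noindent\emph{The bundle $\cA_1$ is constant along fibers.} Let $\cB$ be the image of the joint second fundamental form
\[
\beta:\Theta\to\bigoplus_{j=-1}^1\Hom(\cA_j,W_{j+1}/\cA_j).
\]
We may assume $\beta(\Theta_C)\ne0$. The subbundle $\cB^+$ of Lemma \ref{lem:pos} has rates at least $\delta$, so it sends $\cA_{-1}$ into $\cA_0/\cA_{-1}$. The components of $\beta$ are compatible, so the second one gives a map $\cB^+\otimes(\cA_0/\cA_{-1})\to W_1/\cA_0$. Comparing rates, this map lands in $\cA_1/\cA_0$. The third component then gives a map $\cB^+\otimes(\cA_1/\cA_0)\to W_1/\cA_1$, which vanishes for the same reason. Thus $\Theta_C$ preserves $\cA_1$. Fix a fiber $C$. Away from $D$, the bundle $\cA_1$ is a constant subspace $\mathfrak a\subset\End V$.

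\smallskip
\noindent\emph{The normalizer $\fh$ of $\mathfrak a$ contains many idempotents.} We identify constant subspaces with the subbundles they span. Then $\fh$ is the kernel of the filtered map
\[
\End\cE\to\Hom(\cA_1,\End\cE/\cA_1)
\]
given by the bracket. So $\fh$ is a Hodge subbundle. The projector of $S\oplus Q$ onto $S$ acts by scalars on the graded pieces of $\End\cE$, so the associated graded map kills it. By Lemma \ref{lem:strict}, it lifts to $\fh$ at a general point $c\in C$. The lift is an idempotent with image $f(c)$.

\smallskip
\noindent\emph{The algebra $\fh$ acts irreducibly.} Let $\mathcal R$ be the associative algebra generated by $\fh$. Since $1\in\fh$, it is the image of $\fh^{\otimes N^2}$. Its radical $J$ is the kernel of the trace form $\mathcal R\to\mathcal R^*$. By Lemma \ref{lem:strict}, the spaces $\mathcal R$, $J$ and $U=JV$ span Hodge subbundles.

Suppose $J\ne0$. Then $U$ has dimension $0<k<N$, and $a=\rk(S\cap\cE_U)$ is less than $kr/N$. As $\cE_U$ is a Hodge subbundle,
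\[
\deg\cE_U=a\mu(S)+(k-a)\mu(Q)+o(\gamma)=k\mu(\cE)+(kr/N-a)g+o(\gamma).
\]
By \eqref{eq:EU}, this contradicts $(\star)$. So $\mathcal R$ is semisimple. An endomorphism commuting with $\mathcal R$ preserves $f(c)$ for general $c$, and is a scalar by Section \ref{sec:quot}. Hence $V$ is irreducible.

\smallskip
Lemma \ref{lem:serre} now shows that $\mathfrak a$ is an ideal of $\mathfrak{gl}(V)$. It contains a nonzero nilpotent element, so it contains $\mathfrak{sl}(V)$. Then $\cA_{-1}=\cA_1\cap W_{-1}=W_{-1}$, a contradiction.
\end{proof}

\subsection{Vanishing of obstructions}
Suppose that $\alpha$ is as in Proposition \ref{prop:petri}(b). Its kernel spans a subbundle $\cT_\alpha\subset\cT$ of corank one. This subbundle contains $df(\Theta_C)\ne0$, so $m>1$.

\begin{claim}\label{cl:bir}
We may assume that $f$ maps every fiber birationally onto its image.
\end{claim}
\begin{proof}
Otherwise, after shrinking, $f$ factors through a family of covers $C\to C'$ of degree $e\ge2$, where $C'$ is the normalized image. By Riemann--Hurwitz, covers of curves of positive genus depend on at most $2g-2$ parameters, and covers of $\bP^1$ on at most $2g+2e-5$. Since $\kappa(B)=o(g)$, we get $C'=\bP^1$ and $e\ge g/2-o(g)$. The images then have bounded degree, so they are constant on a submanifold of bounded codimension. There $df$ has rank one, and Lemma \ref{lem:pos} contradicts Proposition \ref{prop:stable}.
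\end{proof}

Since the $y_i$ and $j_i$ are constant, $df$ maps all of $\Theta$ into $F$. The composite $\theta=\alpha\circ df$ kills $\Theta_C$, so it gives maps
\[
\theta:T_bB\to H^0(C,K).
\]
After shrinking, their kernels form a distribution $\cD\subset TB$ of corank at most $g$. The hyperplanes $\ker\alpha$ lift $f$ to a map $\psi:\cC\to M=\bP(T^*X)$. Near a general point, $\theta$ is a unit times $\psi^*\eta$, where $\eta$ is a local contact form on $M$.

\begin{claim}\label{cl:int}
After passing to a submanifold of codimension $o(\gamma)$, the distribution $\cD$ is integrable.
\end{claim}
\begin{proof}
The Levi form $\lambda(v,v')=\theta([v,v'])$ is a $K$-valued bilinear form on $\cD_b\otimes\cO_C$. Up to a unit it equals $d\eta(d\psi(\tilde v),d\psi(\tilde v'))$, for any lifts $\tilde v$ and $\tilde v'$. So it factors through the image $\mathcal I$ of $\cD_b\otimes\cO_C$ in the normal bundle of $\psi|_C$, taken modulo torsion. This image has rank less than $2m$.

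Let $\mathcal I^+$ be the part of $\mathcal I$ with slopes greater than $g-1$. Then $\lambda$ vanishes on $\mathcal I^+$, because all slopes of $\mathcal I^+\otimes\mathcal I^+$ exceed $\deg K$. Pin $\psi$ at $h^0(\mathcal I/\mathcal I^+)=o(\gamma)$ points. At every point of the resulting submanifold $B'$, the space $\cD\cap TB'$ maps into $H^0(\mathcal I^+)$. So $\cD\cap TB'$ is closed under brackets.
\end{proof}

Choose functions $w_1,\dots,w_\rho$ with independent differentials whose level sets are the leaves. Here $\rho\le g$. We have $\theta=\sum\omega_a\,dw_a$, where the $\omega_a$ are sections of $K$ that are linearly independent on each fiber. Locally, $\psi^*\eta=\sum\phi_a\,dw_a$ with $(\phi_a)$ proportional to $(\omega_a)$. Contract the identity $\psi^*d\eta=\sum d\phi_a\wedge dw_a$ with a vector tangent to the family over a leaf. This shows that, over a leaf,
\begin{equation}\label{eq:factor}
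\ker d\psi\subset\ker d\phi_a\qquad\text{for all }a.
\end{equation}

Restrict to a leaf, and then to a submanifold $\Lambda$ of it as in Lemma \ref{lem:pin}. From now on $\Theta$ refers to the family over $\Lambda$. The image $\cF$ of $d\psi$ has rank less than $2m$ and maps into $\cT_\alpha$, and
\begin{equation}\label{eq:h1}
\kappa(\Lambda)\le\rho+o(\gamma),\qquad h^1(\cF)\le\rho+o(\gamma).
\end{equation}

\noindent\textsc{Case 1: all rates of $\cF$ are positive.} We show that $\rho$ is bounded. Assume $\rho>0$, and choose $c>0$ such that all slopes of $\cF$ are at least $cg$. Let $\cP_0\subset\cO^\rho$ be the saturation of $(\omega_a):K^{-1}\to\cO^\rho$. Let $\cP_{j+1}$ be the subbundle spanned by $\cP_j$ and its derivatives along $\Theta$, and put $\cP_{-1}=0$. These subbundles exhaust $\cO^\rho$, because the $\omega_a$ are independent.

By \eqref{eq:factor}, near a general point the $\cP_j$ are pulled back from the image of $\psi$. Differentiation therefore gives generically surjective maps
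\[
\cF\otimes(\cP_j/\cP_{j-1})\to\cP_{j+1}/\cP_j.
\]
So $\cP_j/\cP_{j-1}$ has rank at most $(2m)^j$ and slopes at least $(jc-2)g$. The pieces with $j<3/c$ have bounded total rank $\rho_0$, and the others have slope at least $g$. The degrees sum to zero, so $(\rho-\rho_0)g\le2g\rho_0$. Thus $\rho$ is bounded.

Now \eqref{eq:h1} gives $h^1(\cF)=o(\gamma)$, so all rates of $\cF$ are at least $\delta$. Its image in $\cT_\alpha$ is nonzero, which contradicts Proposition \ref{prop:stable}.

\smallskip
\noindent\textsc{Case 2: $\cF$ has a nonzero quotient bundle $L$ of degree at most $o(\gamma)$.} By \eqref{eq:h1}, $h^1(L)\le g+o(\gamma)$. Riemann--Roch then shows that $L$ has rank one. The kernel $\cF_1$ satisfies
\[
h^1(\cF_1)\le h^1(\cF)+\chi(L)\le o(\gamma),
\]
so its rates are at least $\delta$. By Proposition \ref{prop:stable}, it maps to zero in $\cT_\alpha$. Hence $df$ has rank one over $\Lambda$, and all the fibers have the same image in $X$. By Claim \ref{cl:bir} they are all isomorphic as unpointed curves. Then $\kappa(\Lambda)\ge3g-3$, contrary to \eqref{eq:h1}.

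\smallskip
Both cases are impossible, so $\alpha$ does not exist. This proves Proposition \ref{prop:petri}, and completes the proofs of Theorems \ref{thm:corr} and \ref{thm:cast}. \qed

\end{document}
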